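\documentclass[12pt,reqno]{amsart}
\usepackage{times}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\dw}{{\rm dw}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\setlist[enumerate]{leftmargin=*}

\title[Large solutions of viscous systems on the line]{Long-time behavior of large solutions to viscous systems of conservation laws on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

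\begin{document}

\begin{abstract}
The compressible Navier--Stokes equations on the line couple sound waves to viscosity and heat conduction. Small integrable disturbances of a constant state are known to split into three self-similar diffusion waves. Large disturbances are known to flatten out, but they need never enter the small-data regime, because the nonlinearity is critical in $L^1$ and the masses are conserved. We prove that every solution with $H^1\cap L^1$ data converges to its diffusion waves, and we recover the small-data rate of convergence when the data have a first moment. For $H^1\cap L^p$ data, $1<p\le2$, we prove $L^2$ decay at the rate of the heat equation. The decay and the convergence in $L^2$ extend to general viscous systems with distinct characteristic speeds.
\end{abstract}

\maketitle

\section{Introduction}

The example to keep in mind is a viscous, heat-conducting ideal gas on the line. In Lagrangian coordinates, its specific volume $v$, velocity $u$ and temperature $\theta$ satisfy
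\begin{equation}\label{eq:NS}
\begin{aligned}
v_t-u_x&=0,\\
u_t+(R\theta/v)_x&=(\mu u_x/v)_x,\\
(c_v\theta+u^2/2)_t+(R\theta u/v)_x&=(\kappa\theta_x/v+\mu uu_x/v)_x,
\end{aligned}
\end{equation}
where $R,c_v,\mu,\kappa$ are positive constants. We allow initial data of any size:
\begin{equation}\label{eq:data}
(v_0-1,u_0,\theta_0-1)\in H^1(\R),\qquad \inf v_0>0,\qquad\inf\theta_0>0.
\end{equation}
In the variables $U=(v-1,\,u,\,c_v(\theta-1)+u^2/2)$, this is a system of the form
\begin{equation}\label{eq:system}
U_t+f(U)_x=(B(U)U_x)_x,\qquad U(\cdot,0)=U_0 .
\end{equation}
A weak disturbance breaks into parts that travel at the characteristic speeds, and each part should obey a Burgers equation or a heat equation. The scaling $\phi\to\ell\phi(\ell x,\ell^2t)$ of the Burgers equation preserves the $L^1$ norm. The long-time problem is therefore \emph{critical}: the amplitude tends to zero, while the nonlinearity stays as strong as the diffusion.

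Solutions of \eqref{eq:NS}--\eqref{eq:data} are global and tend uniformly to the constant state. \emph{How fast do they do so, and with what profile?} The answer for small data dates from the 1980s. We give it for all data.

Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A=Df(0)$, with dual bases $\mathbf l_i$, $\mathbf r_i$ of left and right eigenvectors. Write $B_0=B(0)$ and
\[
b_{ij}=\tfrac12\mathbf l_iD^2f(0)(\mathbf r_j,\mathbf r_j),\qquad d_{ij}=\mathbf l_iB_0\mathbf r_j,\qquad b_i=b_{ii},\qquad d_i=d_{ii}.
\]
For $U_0\in L^1(\R)$, the $i$th \emph{diffusion wave} $\phi_i$ is the self-similar solution of
\begin{equation}\label{eq:burgers}
\phi_t+(\lambda_i\phi+b_i\phi^2)_x=d_i\phi_{xx}
\end{equation}
that starts from a point mass $M_i=\int\mathbf l_iU_0\,dx$ at the origin. Set $U^\dw=\sum_i\phi_i\mathbf r_i$.

\begin{theorem}[Long-time behavior]\label{thm:main}
Every solution of \eqref{eq:NS}--\eqref{eq:data} has the following behavior as $t\to+\infty$.
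\begin{enumerate}[label=\textup{(\roman*)}]
\item If $U_0\in L^p(\R)$ with $1<p\le2$, then
\[
\norm{U(t)}_{L^2(\R)}=o\big(t^{\frac14-\frac1{2p}}\big).
\]
\item If $U_0\in L^1(\R)$, then for all $1\le q\le\infty$,
\[
\norm{U(t)-U^\dw(t)}_{L^q(\R)}=o\big(t^{\frac1{2q}-\frac12}\big).
\]
\item If $(1+|x|)U_0\in L^1(\R)$, then for all $1\le q\le2$,
\[
\norm{U(t)-U^\dw(t)}_{L^q(\R)}=O\big(t^{\frac1{2q}-\frac34}\big).
\]
\end{enumerate}
\end{theorem}

The norm $\norm{U^\dw(t)}_{L^q(\R)}$ is of exact order $t^{\frac1{2q}-\frac12}$ unless $\int U_0\,dx=0$, so (ii) gives the sharp decay rates. The case $p=2$ of (i) says that every solution tends to zero in $L^2$, with no assumption beyond \eqref{eq:data}.

Most of the proof applies to general systems \eqref{eq:system}, with $f$ and $B$ smooth on an open set $\mathcal O\subset\R^n$ containing $0$. Let $\Omega_t=\R\times(t,\infty)$ and $G=(B(U)-B_0)U_x$. For an integer $k\ge1$, define the nonincreasing function
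\[
E(t)=\sup_{s\ge t}\norm{U(s)}_{H^k}^2+\int_t^\infty\norm{U_x}_{H^{k-1}}^2\,ds+\norm{G_x}_{L^2(\Omega_t)}.
\]
We assume:
\begin{enumerate}[label=(A\arabic*)]
\item The eigenvalues $\lambda_i$ are real and distinct.
\item The matrix $\Gamma_t(\xi)=\exp(-t(\mathrm i\xi A+\xi^2B_0))$ satisfies $|\Gamma_t(\xi)|\le Ce^{-c\varrho t}$ for all $t\ge0$ and $\xi\in\R$, where $\varrho=\xi^2/(1+\xi^2)$ and $c>0$.
\item The solution $U\in C([0,\infty);H^k(\R))$ takes values in a compact subset of $\mathcal O$, $E(0)<\infty$, and $E(t)\le C\norm{U(t)}_{H^k}^2$ for all large $t$.
\end{enumerate}

\begin{theorem}[General systems]\label{thm:general}
Under \textup{(A1)--(A3)}, statement \textup{(i)} of Theorem~\ref{thm:main} holds, and so does statement \textup{(ii)} with $q=2$.
\end{theorem}

Condition (A3) is the usual energy estimate and involves no localization.\footnote{When $k\ge2$, the last term in $E$ is bounded by the first two.} For the systems of~\cite{Kawashima}, it holds when $k$ is large enough and $U_0$ is small in $H^k$, which leaves the masses arbitrary. When $B\equiv I$, $\mathcal O$ is convex and there is an entropy with positive definite Hessian, it holds for every $H^1$ solution that stays in a compact subset of $\mathcal O$.

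\subsection*{Comparison with existing literature}

\textit{Small data}. Diffusion waves for systems were introduced by Liu~\cite{Liu}. Convergence to them was proved for uniformly parabolic systems in~\cite{Liu,ChernLiu}, and by Kawashima~\cite{Kawashima} for hyperbolic-parabolic systems, including \eqref{eq:NS}. The $L^1$ and pointwise theory is due to Zeng~\cite{Zeng} and Liu and Zeng~\cite{LiuZeng}. The rates in Theorem~\ref{thm:main}(iii) are those obtained in~\cite{LiuZeng}. All of these works assume that $U_0$ is small in a norm that controls $\norm{U_0}_{L^1}$. To see why, suppose that $\norm{U(t)}_{L^2}\le Kt^{-1/4}$. Duhamel's formula, or Fourier splitting~\cite{Schonbek}, returns the same rate with the constant $C(\norm{U_0}_{L^1\cap L^2}+K^2)$. This closes only for small $K$. Waiting does not help, since $\int U\,dx$ is conserved.

\textit{Large data}. Global existence goes back to Kanel'~\cite{Kanel} for barotropic flow, and to Kazhikhov and Shelukhin~\cite{KazhikhovShelukhin} and Kazhikhov~\cite{Kazhikhov} for \eqref{eq:NS}. On the line, Jiang~\cite{Jiang1,Jiang2} bounded the specific volume uniformly in time. Li and Liang~\cite{LiLiang} bounded the temperature and concluded that $U(t)\to0$ in $L^q$ for $q>2$. Their theorem is the closest earlier result and is our starting point. It gives neither a rate nor a profile, and it excludes $q=2$. To our knowledge, these questions have remained open for large data.

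\textit{Scalar equations}. For a single equation the $L^1$ contraction is available, and large solutions converge to diffusion waves; see Hopf~\cite{Hopf} and Escobedo and Zuazua~\cite{EscobedoZuazua}. Albritton and Beekie~\cite{AlbrittonBeekie} treated another critical problem, scalar conservation laws with dissipation $(-\Delta)^{1/2}$. They proved that self-similar solutions of any size attract $L^p$ perturbations of any size at the linear rates. Systems have no $L^1$ contraction in general, and they are not considered there.

\subsection*{Main idea}

We take our plan from~\cite{AlbrittonBeekie}. The difference $y$ of two solutions of a scalar law satisfies a viscous continuity equation, here
\begin{equation}\label{eq:continuity}
y_t+((\lambda+g)y)_x-dy_{xx}=S .
\end{equation}
The drift $g$ is too large to be treated perturbatively, but $L^1$-based quantities can be propagated regardless of its size. One carries such a quantity across most of the time interval, and only at the end uses smoothing to convert it into the desired norm. For a system, this plan needs two further ingredients.
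\begin{enumerate}
\item \emph{Decoupling in the energy class}. We find variables $w_i\approx\mathbf l_iU$ that solve \eqref{eq:burgers} up to an error $F_x+S$, where $S\in L^1(\Omega_0)$ and $\norm{F}_{L^2(\Omega_t)}$ is essentially of size $E(t)$. Thus $F$ is quadratically small. This uses only energy bounds and the separation of the speeds.
\item \emph{Propagation in $L^1+L^2$}. The error $F_x$ spoils the $L^1$ estimate for \eqref{eq:continuity} at a rate that we cannot afford up to the final time $t$. We therefore stop at an intermediate time $s$, and continue with a convex functional that is quadratic at small amplitudes and linear at large ones.
\end{enumerate}
For $L^1$ data the outcome is, roughly, $E(t)\les t^{-1/2}(1+sE(s)^3)+E(s)^2$ whenever $1\le s\le t/2$. Because this inequality is superlinear, it turns qualitative decay into the sharp rate.

The interaction functional in the first step is an $L^2$ variant of those of Glimm~\cite{Glimm} and Bony~\cite{Bony}. Related functionals appear in~\cite{BianchiniBressan} for viscous systems and in~\cite{PlanchonVega} for dispersive equations. The change of variables is a normal form in the spirit of~\cite{Shatah}.

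\section{Preliminaries}

We write $\norm{\cdot}_q$ for the norm of $L^q(\R)$ and $\la t\ra=1+t$. Constants in $\les$ may depend on the system and on the solution, but not on times or on the parameter $\delta$ below. The \emph{energy class} consists of the functions that belong to $C_tL^2_x\cap L^2_tH^1_x$ on bounded time intervals. Let
\[
[g]_t^2=\sup_{s\ge t}\norm{g(s)}_2^2+\norm{g_x}_{L^2(\Omega_t)}^2 .
\]
The Cauchy--Schwarz inequality and $\norm{g}_\infty^2\les\norm{g}_2\norm{g_x}_2$ give
\begin{equation}\label{eq:product}
\int_t^{t+T}\norm{(gz)_x}_1\,ds\les T^{1/2}[g]_t[z]_t,\qquad
\int_t^{t+T}\norm{g}_\infty^2\,ds\les T^{1/2}[g]_t^2 .
\end{equation}

We begin with scalar equations. For $\delta>0$, define
\[
\eta_\delta(w)=\delta\big(\sqrt{\delta^2+w^2}-\delta\big),\qquad \K_\delta(w)=\int_\R\eta_\delta(w)\,dx .
\]
Then $|\eta_\delta'|\le\delta$, $0\le\eta_\delta''\le1$, $w^2\eta_\delta''(w)\le\delta^2$, and
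\begin{equation}\label{eq:eta}
\tfrac13\min(w^2,\delta|w|)\le\eta_\delta(w)\le\min(w^2,\delta|w|).
\end{equation}

\begin{lemma}[Propagation]\label{lem:propagation}
Let $d>0$ and $\lambda,b\in\R$. Let $w,y,g$ be in the energy class, and let $F\in L^2_{t,x}$ and $S\in L^2_tL^1_x$ on bounded time intervals. Let $s\le t$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $w_t+(\lambda w+bw^2)_x-dw_{xx}=F_x+S$, then
\[
\K_\delta(w(t))\le\K_\delta(w(s))+\int_s^t\Big(\frac1{4d}\norm F_2^2+\delta\norm S_1\Big)\,dr .
\]
\item If $y$ solves \eqref{eq:continuity}, then $\norm{y(t)}_1\le\norm{y(s)}_1+\int_s^t\norm S_1\,dr$.
\end{enumerate}
\end{lemma}

\begin{proof}
The time derivatives belong to $L^2_tH^{-1}_x$, so the chain rule applies. In (a), the convective term integrates to zero, and
\[
\frac{d}{dt}\K_\delta(w)=\int\big(-\eta_\delta''(w)w_x(dw_x+F)+\eta_\delta'(w)S\big)\,dx\le\frac1{4d}\norm F_2^2+\delta\norm S_1 .
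\]
In (b), the same computation with $F=-gy$ and the bound $y^2\eta_\delta''(y)\le\delta^2$ give
\[
\frac d{dt}\K_\delta(y)\le\frac{\delta^2}{4d}\norm g_2^2+\delta\norm S_1 .
\]
Integrate in time, divide by $\delta$, and note that $\eta_\delta(y)/\delta$ increases to $|y|$ as $\delta\to0^+$.
\end{proof}

We will use two classical facts about the solution $\beta$ of $\beta_t+(\lambda\beta+b\beta^2)_x=d\beta_{xx}$ with data in $L^p\cap L^2$, $1\le p\le2$; see~\cite{Hopf,EscobedoZuazua}. First, $\norm{\beta(t)}_p$ is nonincreasing, so the energy identity and Nash's inequality give
\begin{equation}\label{eq:betadecay}
[\beta]_t^2\les\la t\ra^{-a},\qquad a=\frac1p-\frac12 .
\end{equation}
Second, if $p=1$, then $\norm{\beta(t)-\phi^M(t)}_1\to0$, where $\phi^M$ is the diffusion wave of mass $M=\int\beta\,dx$. For $b=0$, this wave is $M$ times a moving heat kernel. For $b\ne0$, it is given by the Cole--Hopf formula
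\begin{equation}\label{eq:colehopf}
\phi^M=-\frac db\,\frac{\psi_x}{\psi},\qquad \psi(x,t)=1+(e^{-bM/d}-1)\int_{-\infty}^{x-\lambda t}\frac{e^{-y^2/(4dt)}}{\sqrt{4\pi dt}}\,dy .
\end{equation}
In particular, $\phi^M(x,t)=t^{-1/2}\Phi^M((x-\lambda t)/\sqrt t)$, where $\Phi^M$ is a Schwartz function with Gaussian decay that depends continuously on $M$ in $L^1$. A fixed translation in $x$ or $t$ changes $\phi^M(t)$ by $o(1)$ in $L^1$.

\begin{lemma}[Linearization at a diffusion wave]\label{lem:linearized}
The solution operator $\mathcal T(t,s)$, $0<s<t$, of \eqref{eq:continuity} with $g=2b\phi^M$ and $S=0$ is a contraction in $L^1$, and
\[
\norm{\mathcal T(t,s)Z_x}_1\les(t-s)^{-1/2}\norm Z_1 .
\]
\end{lemma}

\begin{proof}
The contraction is Lemma~\ref{lem:propagation}(b). We may take $\lambda=0$. Since $\psi_t=d\psi_{xx}$ and $d\psi_x=-b\phi^M\psi$, a function $Z$ solves $Z_t+2b\phi^MZ_x=dZ_{xx}$ exactly when $\psi Z$ solves the heat equation. Hence
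\[
\mathcal T(t,s)Z_x=\p_x\big(\psi(t)^{-1}e^{d(t-s)\p_x^2}(\psi(s)Z)\big).
\]
The estimate follows because $\psi$ and $1/\psi$ are bounded and $|\psi_x(t)|\les t^{-1/2}$.
\end{proof}

The rest of this section concerns the gas \eqref{eq:NS}. We quote the following from~\cite[Theorem~1.1]{LiLiang}, which builds on~\cite{Kazhikhov,Jiang1,Jiang2}.

\begin{proposition}[Uniform bounds]\label{pro:LiLiang}
The problem \eqref{eq:NS}--\eqref{eq:data} has a unique global strong solution, with $W=(v-1,u,\theta-1)\in C([0,\infty);H^1)$. The functions $v$ and $\theta$ are bounded above and below by positive constants,
\[
\sup_{t\ge0}\norm{W}_{H^1}^2+\int_0^\infty\big(\norm{W_x}_2^2+\norm{(u,\theta)_{xx}}_2^2\big)\,dt<\infty,
\]
and $\omega(t):=\norm{W(t)}_\infty^2+\norm{W_x(t)}_2^2\to0$ as $t\to+\infty$.
\end{proposition}

\begin{lemma}[Energy estimates]\label{lem:energy}
Every such solution satisfies \textup{(A1)--(A3)} with $k=1$. If moreover $E(t)\les\la t\ra^{-1/2}$, then
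\begin{equation}\label{eq:gradient}
\norm{U_x(t)}_2\les\la t\ra^{-3/4},\qquad\int_t^{t+1}\norm{G_x}_1\,ds\les\la t\ra^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Here
\[
A=\begin{pmatrix}0&-1&0\\-R&0&R/c_v\\0&R&0\end{pmatrix},\qquad B_0=\diag(0,\mu,\kappa/c_v).
\]
The eigenvalues of $A$ are $0$ and $\pm(R+R^2/c_v)^{1/2}$. Multiplication by $\diag(R,1,1/c_v)$ makes $A$ symmetric and keeps $B_0$ symmetric and nonnegative, and $\ker B_0$ contains no eigenvector of $A$. These conditions imply (A2)~\cite{UKS,ShizutaKawashima}.

We have $|U|\approx|W|$ and $|U_x|\approx|W_x|$ pointwise. The entropy identity
\[
\frac d{dt}\int\Big(\frac{u^2}2+R(v-1-\log v)+c_v(\theta-1-\log\theta)\Big)dx=-\int\Big(\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big)dx
\]
and the bounds on $v$ and $\theta$ give
\begin{equation}\label{eq:e1}
\sup_{s\ge t}\norm{W(s)}_2^2+\norm{(u,\theta)_x}_{L^2(\Omega_t)}^2\les\norm{W(t)}_2^2 .
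\end{equation}
Write the last two equations as $u_t+R(\theta-v)_x-\mu u_{xx}=\nu_1$ and $c_v\theta_t+Ru_x-\kappa\theta_{xx}=\nu_2$. Since
\[
G=\big(0,\ \mu(v^{-1}-1)u_x,\ \kappa(v^{-1}-1)\theta_x+(\mu/v-\kappa/c_v)uu_x\big),
\]
we have
\begin{equation}\label{eq:nu}
|\nu|+|G_x|\les|W|\big(|W_x|+|(u,\theta)_{xx}|\big)+|W_x||(u,\theta)_x| .
\end{equation}
Thus $\norm\nu_2^2+\norm{G_x}_2^2\les\omega(\norm{W_x}_2^2+\norm{(u,\theta)_{xx}}_2^2)$. Test the two equations with $-u_{xx}$ and $-\theta_{xx}$, and use $v_{xt}=u_{xx}$. Separately, test the first with $v_x$. Once $\omega$ is small, we obtain
\begin{align}
\frac d{dt}\int(Rv_x^2+u_x^2+c_v\theta_x^2)\,dx+c\norm{(u,\theta)_{xx}}_2^2&\le C\omega\norm{W_x}_2^2,\label{eq:e2}\\
-\frac d{dt}\int uv_x\,dx+c\norm{v_x}_2^2&\le C\norm{(u,\theta)_x}_{H^1}^2 .\label{eq:e3}
\end{align}
Add a small multiple of \eqref{eq:e3} to \eqref{eq:e2}, integrate, and use \eqref{eq:e1}. For large $t$ this gives
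\[
\sup_{s\ge t}\norm{W(s)}_{H^1}^2+\int_t^\infty\big(\norm{W_x}_2^2+\norm{(u,\theta)_{xx}}_2^2\big)\,ds\les\norm{W(t)}_{H^1}^2 .
\]
The bound on $G_x$ then gives $\norm{G_x}_{L^2(\Omega_t)}\les\norm{W(t)}_{H^1}^2$. This proves (A3).

Now suppose that $E(t)\les\la t\ra^{-1/2}$. Then $\int_{t/2}^{2t}\omega\,ds\les1$ by \eqref{eq:product}, and $\norm{W_x(\tau)}_2^2\les t^{-3/2}$ for some $\tau\in[t/2,t]$. Gr\"onwall's inequality in \eqref{eq:e2} gives
\[
\norm{W_x(t)}_2^2+\int_t^{t+1}\norm{(u,\theta)_{xx}}_2^2\,ds\les t^{-3/2}
\]
for large $t$. With \eqref{eq:nu}, this proves \eqref{eq:gradient}.
\end{proof}

Finally, we need an $L^1$ bound for the linearized gas. Sharper bounds are in~\cite{LiuZeng}, but the following one has a short proof. Let $D=\p_x(1+\p_x)^{-1}$, which is bounded on $L^1$, and let $\Gamma_t$ also denote the Fourier multiplier with symbol $\Gamma_t(\xi)$.

\begin{lemma}[Linear $L^1$ bounds]\label{lem:L1}
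For the system \eqref{eq:NS} and $j=1,2,3$,
\[
\norm{D^j\Gamma_t}_{L^1\to L^1}\les\la t\ra^{\frac14-\frac j2}.
\]
\end{lemma}

\begin{proof}
We use Carlson's inequality $\norm{K}_1^2\les\norm{\widehat K}_2\norm{\p_\xi\widehat K}_2$ and the identity
\begin{equation}\label{eq:dxi}
\p_\xi\Gamma_t=-\int_0^t\Gamma_{t-s}(\mathrm iA+2\xi B_0)\Gamma_s\,ds .
\end{equation}
Let $\chi\in C_0^\infty(-2,2)$ equal $1$ on $[-1,1]$. On its support, $|\Gamma_t|\les e^{-c\xi^2t}$ and $|\p_\xi\Gamma_t|\les te^{-c\xi^2t}$. Hence the symbol of $\chi D^j\Gamma_t$ and its derivative have $L^2$ norms $\les\la t\ra^{-1/4-j/2}$ and $\les\la t\ra^{3/4-j/2}$, respectively. This gives the claim at low frequencies.

Now let $|\xi|\ge1$, so that $|\Gamma_t|\les e^{-ct}$; the constant $c>0$ may decrease from line to line. Put $\Pi=\diag(1,0,0)$, $\Pi'=I-\Pi$ and $H_t=e^{-t\xi^2B_0}\Pi'$. Duhamel's formulas
\[
\Pi'\Gamma_t=H_t-\mathrm i\xi\int_0^tH_{t-s}A\Gamma_s\,ds,\qquad\Gamma_t\Pi'=H_t-\mathrm i\xi\int_0^t\Gamma_{t-s}AH_s\,ds
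\]
show that both left-hand sides equal $H_t+O(|\xi|^{-1}e^{-ct})$. The first column $X$ of $\Gamma_t$ satisfies
\[
\frac d{dt}\Big(X_1-\frac{X_2}{\mathrm i\mu\xi}\Big)=-\frac R\mu\Big(X_1-\frac{X_3}{c_v}\Big),
\]
so $X_1=e^{-Rt/\mu}+O(|\xi|^{-1}e^{-ct})$. Next, insert $A=\Pi'A+\Pi A\Pi'$ and $B_0=\Pi'B_0\Pi'$ in \eqref{eq:dxi}. The preceding bounds give $|\p_\xi\Gamma_t|\les|\xi|^{-1}e^{-ct}$, and $\p_\xi H_t$ obeys the same estimate. Therefore $(1-\chi)(\Gamma_t-H_t-e^{-Rt/\mu}\Pi)$ has norm $\les e^{-ct}$ in $H^1_\xi$, and Carlson's inequality applies. The remaining symbols $(1-\chi)H_t$ and $(1-\chi)e^{-Rt/\mu}\Pi$ are transforms of measures of mass $\les e^{-ct}$.
\end{proof}

\section{Proof of main results}

\subsection*{Reduction to scalar equations}

Assume (A1)--(A3). From now on, subscripts denote components in the basis $(\mathbf r_i)$, so that $U_i=\mathbf l_iU$. The matrix $\mathrm i\xi A+\xi^2B_0$ has the eigenvalues $\mathrm i\lambda_i\xi+d_i\xi^2+O(\xi^3)$ as $\xi\to0$, so (A2) implies $d_i>0$. Write $L_i=\p_t+\lambda_i\p_x$ and
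\begin{equation}\label{eq:N}
U_t+AU_x-B_0U_{xx}=N_x,\qquad N=N^0+G,\qquad N^0=f(0)+AU-f(U).
\end{equation}
Errors will be measured by
\[
m=\sum_{j\ne l}|U_jU_l|,\qquad\zeta(t)=\norm{U_x}_2+\norm U_\infty\norm U_2 .
\]
By Taylor's theorem,
\begin{equation}\label{eq:rho}
N_i=-\sum_jb_{ij}U_j^2+\rho_i,\qquad|\rho_i|\les m+|U|^3+|U||U_x| .
\end{equation}
The function $|U|^3+|U||U_x|$ has $L^2$ norm at most $\norm U_\infty\zeta$ and $L^1$ norm at most $\norm U_2\zeta$. Since $E$ is bounded, $\norm U_\infty\zeta\les E^{1/2}\norm{U_x}_2$, and so
\begin{equation}\label{eq:cubic}
\int_t^\infty\norm U_\infty^2\zeta^2\,ds\les E(t)^2 .
\end{equation}
We first show that products of waves from different families are as small as these terms.

\begin{proposition}[Transversal interactions]\label{pro:interaction}
There are functions $\gamma_j,\sigma_j$ such that
\begin{equation}\label{eq:local}
L_j(U_j^2)+\p_x\gamma_j=\sigma_j,\qquad|\gamma_j|\les|U_j|(|U|^2+|U_x|),\qquad\sigma_j\in L^\infty_tL^1_x,
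\end{equation}
and, for all $t\ge0$,
\begin{equation}\label{eq:interaction}
\norm m_{L^2(\Omega_t)}+\norm{\sigma_j}_{L^1(\Omega_t)}\les E(t).
\end{equation}
\end{proposition}

\begin{proof}
With $J_j=(B_0U_x)_j+\rho_j$, the equation reads $L_jU_j=\p_x(J_j-\sum_lb_{jl}U_l^2)$. Multiplying by $2U_j$ gives \eqref{eq:local} with
\[
\gamma_j=\tfrac43b_jU_j^3-2U_jJ_j,\qquad\sigma_j=-2J_j\p_xU_j-4\sum_{l\ne j}b_{jl}U_jU_l\p_xU_l .
\]
In particular, $|\sigma_j|\les|U_x|(|U_x|+m+|U|^3)$. Fix $T>t$, and abbreviate $E=E(t)$ and $\mathcal I=\norm m_{L^2(\R\times(t,T))}$, which is finite. By \eqref{eq:cubic},
\begin{equation}\label{eq:sigma}
\int_t^T\norm{\sigma_j}_1\,ds\les E+E^{1/2}\mathcal I .
\end{equation}
For $\lambda_j>\lambda_l$, consider
\[
\mathcal Q(s)=\iint_{x<x'}U_j^2(x,s)\,U_l^2(x',s)\,dx\,dx',\qquad 0\le\mathcal Q(s)\le E(s)^2 .
\]
The densities in \eqref{eq:local} are bounded in $L^1\cap L^\infty$, and the fluxes and sources in $L^1$. After mollification in $x$ we may therefore differentiate $\mathcal Q$, and we find
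\[
\mathcal Q'+(\lambda_j-\lambda_l)\int U_j^2U_l^2\,dx\le\int(U_j^2\gamma_l-U_l^2\gamma_j)\,dx+\norm U_2^2\big(\norm{\sigma_j}_1+\norm{\sigma_l}_1\big).
\]
The integrand on the right is $\les m(|U|^3+|U||U_x|)$. Integrate in time and sum over the pairs. By (A1), \eqref{eq:cubic} and \eqref{eq:sigma}, we obtain $\mathcal I^2\les E^2+E\mathcal I$. Hence $\mathcal I\les E$ uniformly in $T$, and \eqref{eq:interaction} follows.
\end{proof}

\begin{proposition}[Decoupling]\label{pro:decoupling}
For each $i$, there is a function $w=w_i$ in the energy class with
\begin{equation}\label{eq:w}
w_t+(\lambda_iw+b_iw^2)_x-d_iw_{xx}=F_x+S .
\end{equation}
It satisfies $\norm w_q\les\norm U_q$ for $1\le q\le\infty$, and $\norm{w_x}_2\les\norm{U_x}_2$, and $\norm{w-U_i}_2\les\zeta$. Moreover, $S\in L^\infty_tL^1_x$ and
\begin{gather}
\norm F_{L^2(\Omega_t)}+\norm{w(t)-U_i(t)}_2\les E(t/2)+\la t\ra^{-1},\qquad\norm S_{L^1(\Omega_t)}\les E(t).\label{eq:FS}
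\end{gather}
\end{proposition}

\begin{proof}
Let $P=(1-\p_x^2)^{-1}$ and $V=PU$. The operators $P$, $P\p_x$ and $P\p_x^2=P-1$ are bounded on every $L^q$. We have $V-U=V_{xx}$ and $\norm{V_x}_{H^1}\le\norm{U_x}_2$.

\textit{Step 1. Second derivatives}. By \eqref{eq:N} and (A2), for $r\ge s$,
\[
|\widehat U(\xi,r)|\les e^{-c\varrho(r-s)}|\widehat U(\xi,s)|+\int_s^re^{-c\varrho(r-r')}|\widehat{N_x}(\xi,r')|\,dr' .
\]
The Cauchy--Schwarz and Young inequalities in time give
\[
\sup_{r\ge s}\varrho|\widehat U|^2+\int_s^\infty\varrho^2|\widehat U|^2\,dr\les\varrho|\widehat U(\xi,s)|^2+\int_s^\infty|\widehat{N_x}|^2\,dr .
\]
Since $|N^0_x|\les|U||U_x|$, we have $\norm{N_x}_{L^2(\Omega_s)}\les E(s)$. The integral in $\xi$ of the right-hand side is thus $\les\norm{U_x(s)}_2^2+E(s)^2$. For $t\ge1$ we average over $s\in[t/2,t]$, and for $t\le1$ we take $s=0$. This yields
\begin{equation}\label{eq:Vxx}
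\norm{V_x(t)}_{H^1}+\norm{V_{xx}}_{L^2(\Omega_t)}\les E(t/2)+\la t\ra^{-1}.
\end{equation}

\textit{Step 2. Normal form}. Define $w=w^\flat+w^\sharp$, where
\[
w^\flat=V_i-\sum_{j\ne i}\frac{d_{ij}}{\lambda_i-\lambda_j}\p_xV_j,\qquad w^\sharp=\sum_{j\ne i}\frac{b_{ij}}{\lambda_i-\lambda_j}U_j^2 .
\]
Then
\begin{equation}\label{eq:wU}
|w-U_i|\les|V_x|+|V_{xx}|+|U|^2,
\end{equation}
and the stated bounds on $w$, $w_x$ and $w-U_i$ follow.

We have $L_jV_j=(B_0V_{xx}+PN_x)_j$ and $L_i=L_j+(\lambda_i-\lambda_j)\p_x$. Hence the off-diagonal diffusion cancels:
\begin{equation}\label{eq:wflat}
L_iw^\flat-d_iw^\flat_{xx}=(PN_i+F^\flat)_x,\qquad F^\flat=\sum_{j\ne i}\frac{d_{ij}}{\lambda_i-\lambda_j}\big(d_i\p_x^2V_j-L_jV_j\big).
\end{equation}
In the same way, \eqref{eq:local} gives
\begin{equation}\label{eq:wsharp}
L_iw^\sharp=\p_x\sum_{j\ne i}b_{ij}\Big(U_j^2-\frac{\gamma_j}{\lambda_i-\lambda_j}\Big)+S,\qquad S=\sum_{j\ne i}\frac{b_{ij}}{\lambda_i-\lambda_j}\sigma_j .
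\end{equation}
Add these equations and use \eqref{eq:rho}. The terms $U_j^2$ with $j\ne i$ cancel, and we obtain \eqref{eq:w} with
\[
F=F^\flat+(P-1)N_i+\rho_i+b_i(w^2-U_i^2)-d_iw^\sharp_x-\sum_{j\ne i}\frac{b_{ij}}{\lambda_i-\lambda_j}\gamma_j .
\]
The functions $PN_x=PN^0_x+P\p_xG$ and $(P-1)N=P\p_xN^0_x+(P-1)G$ have $L^q$ norms $\les\norm{|U||U_x|}_q$. Writing $w^2-U_i^2=(w+U_i)(w-U_i)$, we conclude that
\begin{equation}\label{eq:F}
\norm F_2\les\norm m_2+\norm{V_{xx}}_2+\norm U_\infty\zeta,\qquad\norm F_1\les\norm m_1+\norm{V_{xx}}_1+\norm U_2\zeta .
\end{equation}
Now \eqref{eq:FS} follows from \eqref{eq:cubic}, \eqref{eq:interaction} and \eqref{eq:Vxx}.
\end{proof}

We usually omit the index $i$ from $w,F,S,\lambda,b,d$ and $\phi$ below.

\subsection*{Proof of Theorem~\ref{thm:general}}

\begin{proposition}[Decay]\label{pro:decay}
Let $U_0\in L^p$ with $1\le p\le2$, and let $a=1/p-1/2$. Then $E(t)\les\la t\ra^{-a}$. If $p>1$, then $E(t)=o(t^{-a})$.
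\end{proposition}

\begin{proof}
We may assume that $E$ never vanishes.

\textit{Step 1. Smoothing}. Let $t$ be large, and put $\delta=E(t/2)^{1/2}t^{-1/4}$, which tends to zero. Choose $\tau\in[t/2,t]$ with $\norm{U_x(\tau)}_{H^{k-1}}^2\le2E(t/2)/t$. Then
\begin{equation}\label{eq:goodtime}
\norm{w(\tau)}_\infty\les\norm{U(\tau)}_\infty\les\delta,
\end{equation}
so $\norm{w(\tau)}_2^2\les\K_\delta(w(\tau))$ by \eqref{eq:eta}. At time $\tau$ we also have $\norm{w-U_i}_2\les\norm{U_x}_2+\delta\norm U_2$, and the last term can be absorbed after summing over $i$. By (A3),
\begin{equation}\label{eq:smoothing}
E(t)\le E(\tau)\les\sum_i\K_\delta(w_i(\tau))+t^{-1}E(t/2).
\end{equation}

\textit{Step 2. Decay without a rate}. For $s\le t/2$, Lemma~\ref{lem:propagation}(a) and \eqref{eq:FS} give
\begin{equation}\label{eq:late}
\K_\delta(w(\tau))\le\K_\delta(w(s))+C\norm F_{L^2(\Omega_s)}^2+C\delta .
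\end{equation}
For fixed $s$, $\K_\delta(w(s))\to0$ as $\delta\to0$ by dominated convergence. Hence $\lim_{t\to\infty}E(t)\les\sum_i\norm{F_i}_{L^2(\Omega_s)}^2$. Since $F_i\in L^2(\Omega_0)$, letting $s\to\infty$ shows that $E(t)\to0$. This settles the case $p=2$, and from now on $p<2$.

\textit{Step 3. Propagation of localization}. Suppose that $h$ is a positive nonincreasing function on $[1,\infty)$ such that
\begin{equation}\label{eq:majorant}
E\les h,\qquad t^\alpha h(t)\text{ is nondecreasing for some }0<\alpha\le a,\ \alpha<\tfrac12 .
\end{equation}
Constants may depend on $h$. Then $t^{-a}\les h(t)$, and $\norm F_{L^2(\Omega_t)}\les h(t)$ by \eqref{eq:FS}. Decompose
\begin{equation}\label{eq:decomposition}
w=\beta+z+y,
\end{equation}
where $\beta$ solves \eqref{eq:burgers} with $\beta(0)=w(0)\in L^p\cap L^2$, and $z$ solves
\[
z_t+\lambda z_x-dz_{xx}=F_x,\qquad z(0)=0 .
\]
We bound the contribution to $z$ of times before $t/2$ by the gradient estimate for the heat kernel, and the rest by the energy estimate. For $t\ge1$, summing over dyadic intervals gives
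\begin{equation}\label{eq:z}
[z]_t\les t^{-1/2}\int_0^{t/2}\norm F_2\,dr+\norm F_{L^2(\Omega_{t/2})}\les h(t),
\end{equation}
because $\alpha<1/2$. Also $[z]_0\les1$.

The remainder solves the viscous continuity equation
\[
y_t+((\lambda+g)y)_x-dy_{xx}=S-(gz)_x,\qquad y(0)=0,\qquad g=b(w+\beta).
\]
By \eqref{eq:betadecay}, $[g]_0\les1$ and $[g]_t^2\les h(t)$. Lemma~\ref{lem:propagation}(b) and \eqref{eq:product}, applied on dyadic intervals, give
\begin{equation}\label{eq:y}
\norm{y(s)}_1\les Y(s):=1+\int_1^sh(r)^{3/2}r^{-1/2}\,dr,\qquad s\ge1 .
\end{equation}
When $\alpha<1/3$, \eqref{eq:majorant} implies $Y(s)^2\les s\,h(s)^3$.

By Lemma~\ref{lem:propagation}(a), $\K_\delta(\beta(s))\le\K_\delta(w(0))$. By \eqref{eq:eta} and dominated convergence, the latter is $O(\delta^{2-p})$, and it is $o(\delta^{2-p})$ if $p>1$. Moreover, \eqref{eq:eta} gives $\K_\delta(w)\les\K_\delta(\beta)+\norm z_2^2+\delta\norm y_1$. Combining these bounds with \eqref{eq:smoothing} and \eqref{eq:late}, we find
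\[
E(t)\les\sum_i\K_\delta(w_i(0))+\delta Y(s)+h(s)^2+t^{-1}E(t/2).
\]
Insert the value of $\delta$ and use Young's inequality. For large $t$ and $1\le s\le t/2$,
\begin{equation}\label{eq:key}
E(t)\le\tfrac14E(t/2)+C\big(\eps(t)\,t^{-a}+t^{-1/2}Y(s)^2+h(s)^2\big),
\end{equation}
where $\eps(t)$ is bounded, and tends to zero if $p>1$.

\textit{Step 4. Iteration}. We use the following observation. If $E(t)\le\frac14E(t/2)+\Psi(t)$ for large $t$, and $t\Psi(t)$ is positive and nondecreasing, then $E\les\Psi$. Indeed, $(E/\Psi)(t)\le\frac12(E/\Psi)(t/2)+1$.

First take $\alpha=\min(a,1/4)$ and
\[
h(t)=t^{-\alpha}+\sup_{1\le r\le t}(r/t)^\alpha E(r).
\]
Since $E$ decreases to zero, so does $h$, and \eqref{eq:majorant} holds. Choose $s=\sqrt t$ in \eqref{eq:key}. Each of the three terms in parentheses is $\les h(\sqrt t)^2$, and $t^\alpha h(\sqrt t)^2$ is nondecreasing. Hence $E(t)\les h(\sqrt t)^2$, and therefore
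\[
h(t)\le C_0\,h(\sqrt t)^2,\qquad t\ge1 .
\]
Fix $T>1$ with $C_0h(T)\le1/2$. By induction, $C_0h(T^{2^j})\le2^{-2^j}$ for all $j\ge0$. As $h$ is monotone, it decays at some algebraic rate, and so does $E$.

Next suppose that $E\les t^{-\alpha}$ with $0<\alpha\le a$ and $\alpha<1/2$, and take $h=t^{-\alpha}$. If $\alpha<1/3$, choose $s=t^{1/(2-2\alpha)}$. If $\alpha>1/3$, then $Y$ is bounded, and we choose $s=t/2$. In either case,
\begin{equation}\label{eq:improve}
t^{-1/2}Y(s)^2+h(s)^2\les t^{-\alpha'},\qquad\alpha'=\min\Big(\frac\alpha{1-\alpha},\frac12\Big),
\end{equation}
so $E\les t^{-\min(a,\alpha')}$. The map $\alpha\mapsto\alpha/(1-\alpha)$ lowers $1/\alpha$ by one, and the value $\alpha=1/3$ can be avoided by decreasing $\alpha$ slightly. After finitely many steps, $E\les t^{-a}$.

Finally, let $p>1$, so that $a<1/2$. Choose $\alpha\le a$, $\alpha\ne1/3$, with $\alpha'>a$. By \eqref{eq:key} and \eqref{eq:improve}, the finite number $\limsup t^aE(t)$ is at most $2^a/4$ times itself, so it vanishes.
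\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Statement (i) is contained in Proposition~\ref{pro:decay}. Let $U_0\in L^1$, so that $E(t)\les\la t\ra^{-1/2}$.

\textit{Step 1. Identification of the limit}. Use \eqref{eq:decomposition} with $h=t^{-2/5}$. By \eqref{eq:z} and \eqref{eq:y}, $[z]_t\les\la t\ra^{-2/5}$, and $\widetilde w=w-z$ is bounded in $L^1$. It solves \eqref{eq:burgers} with the source
\[
\widetilde S=S-b\big(z(2w-z)\big)_x .
\]
By \eqref{eq:product}, the second term has norm $\les t^{1/2-2/5-1/4}=t^{-3/20}$ in $L^1(\R\times(t,2t))$ for $t\ge1$. Hence $\widetilde S\in L^1(\Omega_0)$.

Let $\beta^T$ be the solution of \eqref{eq:burgers} that equals $\widetilde w$ at time $T$. Their difference solves \eqref{eq:continuity} with source $\widetilde S$. By Lemma~\ref{lem:propagation}(b) and the scalar convergence result,
\[
\limsup_{t\to\infty}\norm{\widetilde w(t)-\phi^{M(T)}(t)}_1\le\norm{\widetilde S}_{L^1(\Omega_T)},\qquad M(T)=\int\widetilde w(T)\,dx .
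\]
Since $\int w^\flat(0)\,dx=M_i$, integrating \eqref{eq:wsharp} gives
\[
M(T)=\int w(0)\,dx+\int_0^T\!\!\int S\,dx\,dt=M_i+\int w^\sharp(T)\,dx=M_i+O(E(T)).
\]
Letting $T\to\infty$, we conclude that
\begin{equation}\label{eq:tildew}
\norm{\widetilde w(t)-\phi_i(t)}_1\to0 .
\end{equation}

\textit{Step 2. Convergence in $L^2$}. Let $e=w-\phi$. At the time $\tau\in[t/2,t]$ of \eqref{eq:goodtime}, we have $\norm e_\infty\les t^{-1/2}$, so
\[
\norm{e(\tau)}_2^2\le\norm e_\infty\norm{\widetilde w-\phi}_1+\norm e_2\norm z_2=o(t^{-1/2}).
\]
The function $e$ solves \eqref{eq:continuity} with $g=b(w+\phi)$ and right-hand side $F_x+S$. Hence
\begin{equation}\label{eq:energye}
\frac d{dt}\norm e_2^2+d\norm{e_x}_2^2\les\norm g_\infty^2\norm e_2^2+\norm F_2^2+\norm e_\infty\norm S_1 .
\end{equation}
On $[t/2,t]$, we have $\int\norm g_\infty^2\,ds\les1$ by \eqref{eq:product}, and $\norm e_\infty\les\norm e_{H^1}\les t^{-1/4}$. Gr\"onwall's inequality and \eqref{eq:FS} give $\norm{e(t)}_2^2\les\norm{e(\tau)}_2^2+t^{-3/4}=o(t^{-1/2})$. Since $\norm{w-U_i}_2\les t^{-1/2}$ by \eqref{eq:FS}, statement (ii) holds with $q=2$.
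\end{proof}

\subsection*{Convergence in $L^q$ and the rate of convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:energy}, Theorem~\ref{thm:general} applies. It gives (i), and (ii) for $q=2$. Let $U_0\in L^1$, and write $\mathcal E=U-U^\dw$. By \eqref{eq:gradient},
\begin{equation}\label{eq:Linfty}
\norm{\mathcal E}_\infty\les\norm{\mathcal E}_2^{1/2}\norm{\mathcal E_x}_2^{1/2}=o(t^{-1/2}).
\end{equation}
By interpolation, (ii) will follow from the case $q=1$.

\textit{Step 1. Convergence in $L^1$}. By Proposition~\ref{pro:decay} and \eqref{eq:gradient},
\[
\norm{N(t)}_1\les\la t\ra^{-1/2},\qquad\norm{U(t)}_2\,\zeta(t)+\int_t^{t+1}\norm{N_x}_1\,ds\les\la t\ra^{-1}.
\]
Apply Lemma~\ref{lem:L1} to Duhamel's formula for \eqref{eq:N}, writing $N_x=D(N+N_x)$ before time $t/2$. For $j=1,2$,
\[
\norm{D^jU(t)}_1\les\la t\ra^{\frac14-\frac j2}+\la t\ra^{-\frac14-\frac j2}\int_0^{t/2}\norm{N+N_x}_1\,ds+\int_{t/2}^t\la t-s\ra^{\frac14-\frac j2}\norm{N_x}_1\,ds,
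\]
and each term is $\les\la t\ra^{\frac14-\frac j2}$. We have $V_x=(1-\p_x)^{-1}DU$ and $V_{xx}=(1+\p_x)(1-\p_x)^{-1}D^2U$, where the operators in front are bounded on $L^1$. Therefore \eqref{eq:wU}, \eqref{eq:wflat} and \eqref{eq:F} give
\begin{equation}\label{eq:L1errors}
\norm{w-U_i}_1\les\la t\ra^{-1/4},\qquad\norm{F^\flat}_1\les\la t\ra^{-3/4},\qquad\norm F_1\les\norm m_1+\la t\ra^{-3/4}.
\end{equation}
Next,
\begin{equation}\label{eq:m}
m\les\sum_{j\ne l}|\phi_j\phi_l|+\big(|U^\dw|+|\mathcal E|\big)|\mathcal E| ,
\end{equation}
and the sum is $O(e^{-ct})$ in $L^1$ because the speeds are distinct. By the case $q=2$, $\norm m_1=o(t^{-1/2})$. Thus $\norm F_1$ is bounded and $o(t^{-1/2})$, and
\[
\norm{z(t)}_1\les\int_0^t(t-s)^{-1/2}\norm{F(s)}_1\,ds\to0 .
\]
Together with \eqref{eq:tildew} and \eqref{eq:L1errors}, this shows that $\norm{\mathcal E(t)}_1$ is bounded and tends to zero. This proves (ii).

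\textit{Step 2. The rate in $L^1$}. Assume now that $xU_0\in L^1$. Then $Z_0=\int_{-\infty}^xw^\flat(x',0)\,dx'-M_i\mathbf 1_{x>0}$ belongs to $L^1$. By \eqref{eq:wflat}, $w^\flat-\phi=Z_x$, where
\[
Z_t+\lambda Z_x-dZ_{xx}=PN_i+F^\flat+b\phi^2,\qquad Z(0)=Z_0 .
\]
At time $s$, the right-hand side is $O(s^{-1/2})$ in $L^1$. Hence $e=w-\phi$ satisfies
\[
e(s)=Z_x(s)+w^\sharp(s),\qquad\norm{Z(s)}_1\les\la s\ra^{1/2},\qquad\norm{w^\sharp(s)}_1\les\la s\ra^{-1/2}.
\]
We use this at $s=\sqrt t$. For later times, we write the equation for $e$ as
\[
e_t+((\lambda+2b\phi)e)_x-de_{xx}=(F-be^2)_x+S
\]
and apply Lemma~\ref{lem:linearized}. The terms $Z_x(\sqrt t)$, $w^\sharp(\sqrt t)$ and $S$ each contribute $O(t^{-1/4})$ to $\norm{e(t)}_1$. By \eqref{eq:FS}, $\norm{e(s)}_2^2\les\norm{\mathcal E}_\infty\norm{\mathcal E}_1+s^{-1}$. With \eqref{eq:L1errors}, we obtain for large $t$
\begin{equation}\label{eq:volterra}
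\norm{\mathcal E(t)}_1\les t^{-1/4}+\int_{\sqrt t}^t(t-s)^{-1/2}\big(\norm m_1+\norm{\mathcal E}_\infty\norm{\mathcal E}_1\big)\,ds .
\end{equation}

Let $\eps\in(0,1/2)$. By \eqref{eq:Linfty}, $\norm{\mathcal E(s)}_\infty\le\eps s^{-1/2}$ for large $s$. We bound $m$ in two ways. First, \eqref{eq:m} gives
\[
\norm m_1\les s^{-1/2}\norm{\mathcal E}_1+s^{-1}.
\]
Second, $|U^\dw(s)|\le\eps s^{-1/2}$ outside a set of measure $C_\eps\sqrt s$. Using \eqref{eq:m} outside this set and the Cauchy--Schwarz inequality inside it, we get
\[
\norm m_1\les\eps s^{-1/2}\norm{\mathcal E}_1+s^{-1}+C_\eps s^{1/4}\norm m_2 .
\]
By \eqref{eq:interaction} and dyadic summation, $\int_1^ts^{1/4}\norm m_2\,ds\les t^{1/4}$. In \eqref{eq:volterra}, use the first bound for $s>(1-\eps)t$ and the second otherwise. For all sufficiently large $t$, this gives
\[
t^{1/4}\norm{\mathcal E(t)}_1\le C_\eps+C\sqrt\eps\sup_{1\le s\le t}s^{1/4}\norm{\mathcal E(s)}_1,
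\]
with $C$ independent of $\eps$. Choosing $C\sqrt\eps\le1/2$, we conclude that $\norm{\mathcal E(t)}_1\les t^{-1/4}$.

\textit{Step 3. The rate in $L^2$}. We now know that $\norm e_1\les t^{-1/4}$ and $\norm g_\infty+\norm e_\infty\les t^{-1/2}$ in \eqref{eq:energye}. By Nash's inequality, for every $K>0$,
\[
Kt^{-1}\norm e_2^2\le d\norm{e_x}_2^2+C_Kt^{-3/2}\norm e_1^2 .
\]
Taking $K$ large, we obtain for $t\ge1$
\[
\frac d{dt}\big(t^2\norm e_2^2\big)\les1+t^2\norm F_2^2+t^{3/2}\norm S_1 .
\]
By \eqref{eq:FS}, the integral of the right-hand side over $(1,t)$ is $O(t)$. Hence $\norm e_2\les t^{-1/2}$, and so $\norm{\mathcal E}_2\les t^{-1/2}$. Interpolation with Step~2 proves (iii).
\end{proof}

\begin{remark}[Dependence of the constants]
The proof uses the qualitative limits $\omega(t)\to0$ and $E(t)\to0$. It therefore does not bound the constants in Theorem~\ref{thm:main} explicitly in terms of norms of the data.
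\end{remark}

\end{document}
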